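# A short proof of the endpoint bound in Rubio de Francia's maximal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a compactly supported measure on $\mathbb R^d$ whose Fourier transform decays of order $a>1/2$. Ham, Kah, Lee and Li proved that the maximal operator generated by the dilates of $\mu$ maps $L^{p,1}$ to $L^{p,\infty}$ at the critical exponent $p=(2a+1)/(2a)$. We give a short proof from Plancherel's theorem and the dyadic Calderón–Zygmund decomposition. It uses no Hardy space theory and no interpolation theorem.

## 1. Introduction

For a finite complex Borel measure $\mu$ on $\mathbb R^d$, $d\ge1$, put
$$
f*\mu_t(x)=\int f(x-ty)\,d\mu(y),\qquad M_\mu f=\sup_{t>0}|f*\mu_t|.
$$
We write $\|\mu\|$ for the total variation norm, and
$$
\|f\|_{p,1}=\int_0^\infty|\{|f|>\lambda\}|^{1/p}\,d\lambda,\qquad
\|f\|_{p,\infty}=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|^{1/p}.
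$$

**Theorem** (Ham–Kah–Lee–Li [4, Theorem 1.2]). *Suppose that $\mu$ is compactly supported and that $|\widehat\mu(\xi)|\le A|\xi|^{-a}$ for some $a>1/2$. Let $p=\frac{2a+1}{2a}$. Then*
$$
\|M_\mu f\|_{p,\infty}\le C\|f\|_{p,1}.
$$

### Previous work

Rubio de Francia [5] proved that $M_\mu$ is bounded on $L^q$ for $q>p$, generalizing Stein's spherical maximal theorem [7]. Bourgain [2] proved the endpoint bound for spheres in dimensions $d\ge3$. For spheres, $L^{p,1}$ cannot be replaced by $L^{p,r}$ for any $r>1$; see [4].

The only proof of the general theorem that I know is the one in [4]. It splits $M_\mu$ into maximal operators $T_j^*$ of frequency $2^j$ and has four steps.

1. Rubio de Francia's $L^2$ estimate for $T_j^*$.
2. The bound $\|T_j^*\|_{H^1\to L^1}\lesssim2^j$, which removes a factor $j$ from a bound in [5]. This is the bulk of the proof. After a reduction to atoms, it uses near and far regions, two ranges of $t$, a further dyadic decomposition in $t$, and two covering arguments.
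3. Interpolation between $H^1$ and $L^2$.
4. Bourgain's summation lemma.

### What is new

The contribution of this note is the proof. We keep step 1, which we prove in full, and replace the other three by two observations.

* **A recursion replaces the Hardy space and interpolation theory.** Given $|f|\le1$, we make a Calderón–Zygmund decomposition at the fixed height $2^{-d-1}$. The bad part is then bounded and lives on cubes of total measure $O(\|f\|_1)$, so one frequency cut handles it. The good part needs no separate estimate: it is bounded by $1/2$, and we feed it back into the quantity being estimated.
* **One pointwise inequality replaces the case analysis.** Inequality (4) below treats all dilations at once, so no logarithm arises.

Section 4 shows that the same proof gives the other endpoint theorem for $M_\mu$ in [4], concerning Frostman measures. It also applies to some measures without compact support.

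Several ideas are borrowed. Lemma 1 and its proof are essentially those of [5]. Lemma 2 is the counterpart of the atom estimate in [4], from which we take the idea of fixing $y\in\operatorname{supp}\mu$ and following the ray $\{ty\}$. Balancing an $L^1$ bound against an $L^2$ bound is Bourgain's idea [2]. Repeated Calderón–Zygmund decompositions are classical in the theory of atoms [3], and our recursion is in the spirit of rearranged good-$\lambda$ inequalities [1].

## 2. Two estimates

Implicit constants depend only on $d$, $a$ and $\mu$. Dilating $\mu$ does not change $M_\mu$, so we assume that $\mu$ is supported in the unit ball.

We work with
$$
Mf=\sup_{t\in\mathbb Q_+}|f*\mu_t|.
$$
This function is measurable, and up to a null set it depends only on the a.e. class of $f$. It equals $M_\mu f$ when $f$ is continuous. The routine passage to $M_\mu f$ for all Borel $f$ is recorded at the end of Section 3.

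Fix a Schwartz function $\phi$ with $\widehat\phi(\xi)=1$ for $|\xi|\le1$ and $\widehat\phi(\xi)=0$ for $|\xi|\ge2$. Put $\phi_s(x)=s^{-d}\phi(x/s)$. For $0<\delta\le1$ we have $Mf\le L_\delta f+H_\delta f$, where
$$
L_\delta f=\sup_{t>0}|f*\phi_{\delta t}*\mu_t|,\qquad
H_\delta f=\sup_{t\in\mathbb Q_+}|(f-f*\phi_{\delta t})*\mu_t|.
$$

**Lemma 1.** *For $f\in L^2$, we have $\|H_\delta f\|_2\lesssim\delta^{a-1/2}\|f\|_2$.*

*Proof.* Take $\chi\in C_c^\infty$ equal to $1$ on the unit ball. Then $\widehat\mu=\widehat\chi*\widehat\mu$, so $\nabla\widehat\mu=(\nabla\widehat\chi)*\widehat\mu$. Since $\nabla\widehat\chi$ decays rapidly,
$$
|\widehat\mu(\xi)|+|\nabla\widehat\mu(\xi)|\lesssim(1+|\xi|)^{-a}.\tag{1}
$$
For $R\ge1$, let $m_R(\xi)=\widehat\mu(\xi)\big(\widehat\phi(\xi/2R)-\widehat\phi(\xi/R)\big)$. This multiplier is supported in $R\le|\xi|\le4R$, and $|m_R|+|\nabla m_R|\lesssim R^{-a}$.

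Let $u_R(\cdot,t)$ be the inverse Fourier transform of $m_R(t\xi)\widehat f(\xi)$. It is $C^1$ in $t$, and by Cauchy–Schwarz it tends to $0$ as $t\to\infty$. Hence
$$
\sup_{t>0}|u_R|^2\le2\int_0^\infty|u_R|\,|\partial_tu_R|\,dt
\le\int_0^\infty\big(R|u_R|^2+R^{-1}|t\partial_tu_R|^2\big)\frac{dt}t .
$$
The multiplier corresponding to $t\partial_tu_R$ is $t\xi\cdot\nabla m_R(t\xi)=O(R^{1-a})$. Plancherel's theorem therefore gives
$$
\Big\|\sup_{t>0}|u_R|\Big\|_2^2\lesssim R^{1-2a}\int|\widehat f(\xi)|^2\int_{R/|\xi|}^{4R/|\xi|}\frac{dt}t\,d\xi\lesssim R^{1-2a}\|f\|_2^2 .
$$
For each $t$, telescoping gives $(f-f*\phi_{\delta t})*\mu_t=\sum_{j\ge0}u_{2^j/\delta}(\cdot,t)$ in $L^2$. Thus $\|H_\delta f\|_2\lesssim\sum_{j\ge0}(2^j/\delta)^{1/2-a}\|f\|_2$, and the series converges because $a>1/2$. ∎

**Lemma 2.** *If $h$ is supported in a cube $Q$, $|h|\le2$ and $\int h=0$, then $\|L_\delta h\|_1\lesssim\delta^{-1}|Q|$.*

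*Proof.* Since $L_\delta$ commutes with translations and dilations, we may assume that $Q$ has centre $0$ and diameter $1$. Then
$$
|h*\phi_s(x)|\lesssim(1+|x|+s)^{-d-1}.\tag{2}
$$
Indeed, if $|x|+s\le2$, use $|h*\phi_s|\le2\|\phi\|_1$. Otherwise, write $h*\phi_s(x)=\int_Q(\phi_s(x-z)-\phi_s(x))h(z)\,dz$ and use $|\nabla\phi_s(w)|\lesssim(|w|+s)^{-d-1}$. By (2),
$$
L_\delta h(x)\lesssim\sup_{t>0}\int(1+|x-ty|+\delta t)^{-d-1}\,d|\mu|(y).\tag{3}
$$

Fix $y$ with $|y|\le1$, and choose orthonormal coordinates $x=(x_1,x')$ in which $y$ lies on the first axis. For every $t>0$ we have $|x'|\le|x-ty|$ and $|x_1|\le|x-ty|+t$. Therefore
$$
\delta|x_1|+|x'|\le2|x-ty|+\delta t.\tag{4}
$$
The left side does not involve $t$, so
$$
\int\sup_{t>0}\,(1+|x-ty|+\delta t)^{-d-1}\,dx\lesssim\int(1+\delta|x_1|+|x'|)^{-d-1}\,dx=\frac{C_d}\delta .
$$
Move the supremum in (3) inside the integral and apply Tonelli's theorem. ∎

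## 3. Proof of the theorem

Fix a measurable set $F$ with $0<|F|<\infty$. For $\theta\ge0$, define
$$
S(\theta)=\sup\Big\{\frac1{|F|}\int_FMf\ :\ \|f\|_\infty\le1,\ \ \|f\|_1\le\theta|F|\Big\}.
$$
Clearly $S(\theta)\le\|\mu\|$. We claim that
$$
S(\theta)\le\tfrac12S(2\theta)+C\theta^{1/p},\tag{5}
$$
with $C$ independent of $F$ and $\theta$. This is trivial if $\theta=0$ or $\theta\ge1$. So let $0<\theta<1$, and let $f$ be admissible for $S(\theta)$.

Make the Calderón–Zygmund decomposition of $f$ at height $2^{-d-1}$ (see [6, Chapter I, §3]). That is, let $\{Q\}$ be the maximal dyadic cubes on which the mean of $|f|$ exceeds $2^{-d-1}$. They are disjoint, and
$$
\sum|Q|\le2^{d+1}\theta|F|.
$$
By maximality, the mean of $|f|$ on each $Q$ is at most $1/2$. Outside the cubes, $|f|\le2^{-d-1}$ a.e. With $f_Q$ the mean of $f$ on $Q$, put
$$
b_Q=(f-f_Q)\mathbf 1_Q,\qquad b=\sum_Qb_Q,\qquad g=f-b.
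$$

We have $\|g\|_\infty\le1/2$ and $\|g\|_1\le\|f\|_1$. So $2g$ is admissible for $S(2\theta)$, and
$$
\frac1{|F|}\int_FMg\le\tfrac12S(2\theta).
$$
Each $b_Q$ satisfies the hypotheses of Lemma 2, and $\|b\|_2^2\le4\sum|Q|\lesssim\theta|F|$. By Cauchy–Schwarz and the two lemmas,
$$
\frac1{|F|}\int_FMb\le\frac1{|F|}\sum_Q\|L_\delta b_Q\|_1+\frac{\|H_\delta b\|_2}{|F|^{1/2}}
\lesssim\delta^{-1}\theta+\delta^{a-1/2}\theta^{1/2}.\tag{6}
$$
For $\delta=\theta^{1/(2a+1)}$, both terms on the right equal $\theta^{2a/(2a+1)}=\theta^{1/p}$. This proves (5).

Iterating (5) $n$ times gives
$$
S(\theta)\le2^{-n}\|\mu\|+C\theta^{1/p}\sum_{k=0}^{n-1}2^{-k(1-1/p)}.
$$
Since $p>1$, letting $n\to\infty$ yields $S(\theta)\lesssim\theta^{1/p}$.

Now let $f\in L^{p,1}$, and put $E_k=\{2^k<|f|\le2^{k+1}\}$ for $k\in\mathbb Z$. The series $f=\sum_kf\mathbf 1_{E_k}$ converges in $L^p$, so $Mf\le\sum_kM(f\mathbf 1_{E_k})$ a.e. Hence
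$$
\frac1{|F|}\int_FMf\le\sum_k2^{k+1}S\Big(\frac{|E_k|}{|F|}\Big)\lesssim|F|^{-1/p}\sum_k2^k|E_k|^{1/p}\lesssim|F|^{-1/p}\|f\|_{p,1}.
$$
If $F\subset\{Mf>\lambda\}$, this gives $\lambda|F|^{1/p}\lesssim\|f\|_{p,1}$. Taking the supremum over such $F$ and over $\lambda$, we obtain $\|Mf\|_{p,\infty}\lesssim\|f\|_{p,1}$. ∎

**Discontinuous functions and irrational dilations.** For continuous $f$ we have proved
$$
\lambda|\{M_\mu f>\lambda\}|^{1/p}\le C\|f\|_{p,1}.\tag{7}
$$
This extends to every Borel $f\in L^{p,1}$, where we use outer measure on the left and take the supremum over all $t>0$ for which $f*\mu_t(x)$ converges absolutely.

Indeed, let $B_N$ be the open ball of radius $N$ about $0$. Suppose that $f_n\to f$ pointwise and $|f_n|\le N\mathbf 1_{B_N}$. Dominated convergence gives $M_\mu f\le\liminf M_\mu f_n$ everywhere and $\|f_n\|_{p,1}\to\|f\|_{p,1}$. So (7) is preserved under such limits. The Borel functions are generated from the continuous ones by pointwise limits, so (7) holds for every Borel $f$ with $|f|\le N\mathbf 1_{B_N}$. For general $f$, apply this to $f\mathbf 1_{B_N\cap\{|f|\le N\}}$ and let $N\to\infty$.

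When $\mu\ge0$, the same truncation applied to $|f|$, with monotone convergence, shows that for a.e. $x$ the integrals converge absolutely for every $t$.

## 4. Two variants

Neither variant is needed for the proof above.

### Frostman measures

Suppose in addition that $|\mu|(B(x,r))\lesssim r^{d-\gamma}$ for all $x$ and $r$, where $0\le\gamma<1$. Then the theorem holds with the smaller exponent
$$
p=\frac{2a-1+2\gamma}{2a-1+\gamma}.
$$
This is the endpoint bound of [4, Theorem 1.3].

If $\gamma=0$, then $p=1$ and $\mu$ has a bounded density, so the claim follows from the Hardy–Littlewood maximal theorem.

Let $\gamma>0$, and let $I(x,t)$ be the integral in (3). If $t\le|x|/2$, then $I(x,t)\lesssim(1+|x|)^{-d-1}$. If $t>|x|/2$, put $\rho=1+\delta t$. Then
$$
I(x,t)\lesssim\sum_{k\ge0}(2^k\rho)^{-d-1}\,|\mu|\big(B(x/t,2^k\rho/t)\big)
\lesssim\rho^{-\gamma-1}t^{\gamma-d}\lesssim(1+\delta|x|)^{-\gamma-1}|x|^{\gamma-d}.
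$$
Integrating these two bounds in $x$ gives Lemma 2 with $\delta^{-\gamma}$ in place of $\delta^{-1}$. The right side of (6) becomes $\delta^{-\gamma}\theta+\delta^{a-1/2}\theta^{1/2}$, which equals $2\theta^{1/p}$ for $\delta=\theta^{1/(2a-1+2\gamma)}$. The rest of Section 3 is unchanged.

### Measures without compact support

The theorem holds for every $\mu$ that satisfies (1) with $a>1/2$ and $\int(1+|y|)\,d|\mu|(y)<\infty$. Lemma 1 uses only (1). For arbitrary $y$, inequality (4) holds with $\delta|x_1|/(1+|y|)$ in place of $\delta|x_1|$. The integral following (4) is then $O((1+|y|)/\delta)$, so Lemma 2 remains true. Section 3 is again unchanged.
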